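\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

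\begin{document}

\title{Tail positive words and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades and Wilson defined a generalization $R_{n,k,r}$ of the coinvariant algebra of $S_n$ and found its standard monomial basis, Hilbert series, and graded module structure. We give a short, elementary proof of these results. The defining ideal needs only $n$ of its $n+r$ generators, and its skip monomials are leading terms of explicit determinants. Both facts come from the usual recurrence relating elementary and complete homogeneous symmetric polynomials. One comparison of power series then gives the basis and the Hilbert series, and the graded Frobenius image follows at once. The method also proves the conjecture of Rhoades and Wilson on the power sum analog of $R_{n,k,r}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

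Let $\FF$ be a field, let $n \geq 1$, and let the symmetric group $S_n$ permute the variables of $P := \FF[x_1,\dots,x_n]$. Write $e_d$ and $h_d$ for the elementary and complete homogeneous symmetric polynomials of degree $d$ in these variables. The {\em coinvariant algebra} is the graded $S_n$-module
\[
R_n := P/I_n, \qquad I_n := \langle e_1,\dots,e_n \rangle.
\]
Its structure is classical. Artin \cite{Artin} gave it a monomial basis. Over $\QQ$, Chevalley \cite{C} identified it with the regular representation, and Lusztig and Stanley \cite{Stanley} located the irreducibles in each degree.

This paper concerns the following larger quotients, introduced by Rhoades and Wilson \cite{RW}.

\begin{defn}
For $k \geq 0$ and $0 \leq r \leq n$, put $R_{n,k,r} := P/I_{n,k,r}$, where
\[
I_{n,k,r} := \langle h_{k+1},\dots,h_{k+n},\ e_{n-r+1},\dots,e_n \rangle.
\]
\end{defn}

Taking $r=n$ recovers $R_n$. Throughout the paper we abbreviate
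\[
m := n-r.
\]
The {\em skip monomial} of a set $S = \{s_1 < \dots < s_{m+1}\} \subseteq [n]$ is
$\xx(S) := \prod_{j} x_{s_j}^{s_j-j+1}$.
A monomial is {\em good} if it is divisible by none of these skip monomials and by none of $x_1^{k+1},\dots,x_n^{k+n}$. Let $\MMM_{n,k,r}$ be the set of good monomials. The main results of \cite{RW} are Theorems~3.6 and~4.2 there (we use the numbering of the arXiv version). They say that $\MMM_{n,k,r}$ is the lexicographic standard monomial basis of $R_{n,k,r}$, that
\begin{equation}
\label{intro-hilbert}
\Hilb(R_{n,k,r};q) = \qbin{n+k-r}{k} \cdot [n]!_q,
\end{equation}
and that, over $\QQ$,
\begin{equation}
\label{intro-frobenius}
\grFrob(R_{n,k,r};q) = \qbin{n+k-r}{k} \cdot \grFrob(R_n;q).
\end{equation}

The proof in \cite{RW}, which is the only one we know in the literature, has several stages. It degenerates a finite point set by the method of Garsia and Procesi \cite{GP}. It imports two lemmas on Demazure characters from Haglund, Rhoades, and Shimozono \cite{HRS} to find leading terms. It then obtains \eqref{intro-frobenius} by induction along a short exact sequence. Rhoades and Wilson remark that they have no direct explanation of \eqref{intro-frobenius}, and they state that $I_{n,k,r}$ is not generated by a regular sequence.

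In fact it is. The last $r$ of the $h$'s are redundant, so that
\[
I_{n,k,r} = \langle h_{k+1},\dots,h_{k+m},\ e_{m+1},\dots,e_n \rangle
\]
is generated by $n$ symmetric polynomials. Compared with $I_n$, the degrees $1,\dots,m$ have been replaced by $k+1,\dots,k+m$. The $q$-binomial coefficient in \eqref{intro-hilbert} and \eqref{intro-frobenius} is the resulting ratio $\prod_{i=1}^m (1-q^{k+i})/(1-q^i)$.

This observation removes the point set and the exact sequence from the proof. A single row operation on a determinant replaces the lemmas from \cite{HRS}. Our proof of the monomial basis and of \eqref{intro-hilbert} works over every field and does not even use the theory of regular sequences. We also recover the other two theorems of \cite{RW}, on bases and on the 0-Hecke action.

Several ingredients have close precedents.
\begin{itemize}
\item Skip monomials are due to \cite{HRS}. The inversion code and the polynomials $h_{k+s}(x_s,\dots,x_n)$ are used in \cite{RW}. Our determinants are flagged Jacobi--Trudi determinants \cite{Wachs}.
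\item Grinberg \cite{Grinberg} and Weinfeld \cite{Weinfeld} study quotients of the ring of symmetric polynomials by consecutive $h$'s, which corresponds to $r=0$. Weinfeld uses the same recurrence for the $h$'s, together with the standard device of proving freeness by spanning and counting.
\item Galetto, Geramita, and Wehlau \cite[\S 3.2]{GGW} record the graded character of any quotient by a regular sequence of symmetric polynomials. Complete intersections that mix consecutive power sums with elementary symmetric polynomials occur in the work of Harima, Isogawa, and Watanabe \cite{HIW}.
\end{itemize}

{\bf Section~\ref{Background}} fixes notation and lists the facts we use. {\bf Section~\ref{Hilbert}} treats the monomial basis and the Hilbert series, and {\bf Section~\ref{Frobenius}} treats the module structure. {\bf Section~\ref{Open}} settles one problem from \cite{RW} and raises another.

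\section{Background}
\label{Background}

\subsection{Words}
An {\em inversion} of a word $w$ is a pair of positions $i<j$ with $w_i>w_j$, and $\inv(w)$ is the number of inversions. We write $[a]_q = (1-q^a)/(1-q)$ and use the associated $q$-factorials and $q$-binomial coefficients. The generating function for $\inv$ is $[n]!_q$ on permutations of $[n]$, and it is $\qbin{m+k}{k}$ on words with $m$ ones and $k$ zeros \cite[Ch.~1]{EC}.

A word of nonnegative integers is {\em $r$-tail positive} if no zero occurs among its last $r$ letters. Let $S_{n,k,r}$ be the set of $r$-tail positive rearrangements of $0^k\,1\,2\cdots n$.

Fix a word $v$ of $n$ positive letters. Inserting $k$ zeros gives an $r$-tail positive word $w$ exactly when the zeros occupy $k$ of the first $m+k$ positions. The new inversions are the pairs in which a positive letter precedes a zero. Summing over these $w$, we get
\begin{equation}
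\label{insert-zeros}
\sum_w q^{\inv(w)} = \qbin{m+k}{k} \cdot q^{\inv(v)}.
\end{equation}

\subsection{Symmetric polynomials}
For $1 \leq s \leq n$, put $h_d^{(s)} := h_d(x_s,\dots,x_n)$, with $h^{(s)}_d = 0$ for $d<0$. Then
\[
\sum_d h_d^{(s)}t^d = \prod_{i \geq s} (1-x_it)^{-1}
\qquad\text{and}\qquad
\sum_i (-1)^i e_i t^i = \prod_{i=1}^n (1-x_it).
\]
The product of these two series is $\prod_{i<s}(1-x_it)$, which has degree $s-1$ in $t$. Hence
\begin{equation}
\label{recurrence}
\sum_{i=0}^n (-1)^i e_i \, h_{d-i}^{(s)} = 0 \qquad \text{for all } d \geq s.
\end{equation}
Also $\sum_d h_d^{(s)}t^d = \prod_{i<s}(1-x_it) \cdot \sum_d h_d t^d$, which gives
\begin{equation}
\label{drop-variables}
h_d^{(s)} \in \langle h_d, h_{d-1},\dots,h_{d-s+1} \rangle.
\end{equation}

\subsection{Graded modules}
If $V = \bigoplus_d V_d$ is graded, then $\Hilb(V;q) = \sum_d \dim(V_d) q^d$. If $V$ is a graded $\QQ[S_n]$-module, $\grFrob(V;q)$ is obtained by replacing each irreducible $S^\lambda$ in $V_d$ by $q^d s_\lambda(\yy)$, where $\yy=(y_1,y_2,\dots)$. To make \eqref{intro-frobenius} explicit, we use the classical formulas
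\begin{equation}
\label{classical}
\grFrob(R_n;q) = \sum_{T \in \SYT(n)} q^{\maj(T)} s_{\shape(T)}(\yy) = \sum_{v} q^{\inv(v)} \yy^v.
\end{equation}
Here $\maj(T)$ is the sum of those $i$ for which $i+1$ lies in a lower row of the standard tableau $T$ than $i$. The word $v$ runs over words of $n$ positive integers, and $\yy^v$ is the product of $y_a$ over the positive letters $a$ of $v$. The first equality is the Lusztig--Stanley theorem \cite{Stanley}. The second follows from the RSK correspondence and MacMahon's equidistribution of $\inv$ and $\maj$ \cite{EC}.

The 0-Hecke algebra $H_n(0)$ acts on $P$ through the operators
\[
f \longmapsto \frac{x_i f - x_{i+1}\, (i,i+1).f}{x_i-x_{i+1}} \qquad (1 \leq i < n).
\]
These preserve degree and commute with multiplication by symmetric polynomials, so they act on $R_{n,k,r}$. Huang \cite[Thm.~4.5]{Huang} proved that $R_n$ is a projective $H_n(0)$-module over any field. We use this only in Theorem~\ref{hecke-theorem}.

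\subsection{Gr\"obner theory}
Monomials are ordered lexicographically, with $x_1 > \dots > x_n$. A monomial is {\em standard} for an ideal $I$ if it is not the leading monomial of an element of $I$. The standard monomials descend to a basis of $P/I$ \cite[Ch.~5, \S 3]{CLO}. A finite subset of $I$ is a {\em Gr\"obner basis} if every nonstandard monomial is divisible by one of its leading monomials. It is {\em minimal} if its elements are monic and none of their leading monomials divides another.

\section{Hilbert series}
\label{Hilbert}

The proof has three steps.
\begin{enumerate}
\item Generate $I_{n,k,r}$ by $n$ polynomials. This bounds $R_{n,k,r}$ from below.
\item Show that standard monomials are good.
\item Show that good monomials encode tail positive words. With Step 2, this bounds $R_{n,k,r}$ from above.
\end{enumerate}
The two bounds will coincide. Steps 1 and 2 both use the following truncation of \eqref{recurrence}:
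\begin{equation}
\label{short-recurrence}
\sum_{i=0}^m (-1)^i e_i \, h_{d-i}^{(s)} \in \langle e_{m+1},\dots,e_n \rangle \qquad \text{for all } d \geq s.
\end{equation}
Define
\[
(\theta_1,\dots,\theta_n) := (h_{k+1},\dots,h_{k+m},\ e_{m+1},\dots,e_n), \qquad d_i := \deg \theta_i.
\]

\begin{lemma}
\label{generators}
The ideal $I_{n,k,r}$ is generated by $\theta_1,\dots,\theta_n$, and it contains $h_d$ for every $d>k$.
\end{lemma}

\begin{proof}
Let $d>k+m$. By \eqref{short-recurrence} with $s=1$, the polynomial $h_d$ lies in the ideal generated by $h_{d-1},\dots,h_{d-m}$ and $e_{m+1},\dots,e_n$. The indices $d-1,\dots,d-m$ all exceed $k$. By induction, $h_d \in \langle \theta_1,\dots,\theta_n \rangle$ for every $d>k$. Thus $\langle \theta_1,\dots,\theta_n\rangle$ contains all the defining generators of $I_{n,k,r}$, and the $\theta_i$ are among those generators.
\end{proof}

For Step 2, attach to each $S = \{s_1<\dots<s_{m+1}\} \subseteq [n]$ the determinant
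\[
g_S := \det \Big( h^{(s_j)}_{s_j-i+1} \Big)_{1 \leq i,j \leq m+1}.
\]
For instance, when $n=3$, $m=1$, and $S=\{1,3\}$,
\[
g_S = \det \begin{pmatrix} x_1+x_2+x_3 & x_3^3 \\ 1 & x_3^2 \end{pmatrix} = x_1x_3^2+x_2x_3^2 = x_3e_2-e_3.
\]

\begin{lemma}
\label{leading-terms}
The polynomials $h^{(s)}_{k+s}$ for $1 \leq s \leq n$, and $g_S$ for $|S|=m+1$, lie in $I_{n,k,r}$. Their leading terms are $x_s^{k+s}$ and $\xx(S)$. In particular, every standard monomial is good.
\end{lemma}

\begin{proof}
The leading term of $h_d^{(s)}$ is $x_s^d$ for $d \geq 0$, and $h^{(s)}_{k+s} \in I_{n,k,r}$ by \eqref{drop-variables}.

In the matrix defining $g_S$, add $(-1)^ie_i$ times row $i+1$ to the first row, for $i=1,\dots,m$. The $j$th entry of the first row becomes the sum in \eqref{short-recurrence} with $d=s=s_j$. Hence $g_S \in \langle e_{m+1},\dots,e_n \rangle \subseteq I_{n,k,r}$.

Now expand the original determinant. The term of a permutation $w \in S_{m+1}$ is either zero or has leading monomial $\prod_j x_{s_j}^{s_j-w(j)+1}$. Since $s_j \geq j$, the term of the identity is nonzero, with leading term $\xx(S)$. For any other $w$, the least $j$ moved by $w$ has $w(j)>j$, so the monomial is lexicographically smaller than $\xx(S)$.
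\end{proof}

For Step 3, let $\pi$ be any rearrangement of $0^k\,1\,2\cdots n$. For $i \in [n]$, let $c_i(\pi)$ count the letters smaller than $i$ that lie to its right. Put $\xx^{c(\pi)} := \prod_i x_i^{c_i(\pi)}$, a monomial of degree $\inv(\pi)$.

\begin{lemma}
\label{codes}
Every good monomial equals $\xx^{c(\pi)}$ for a unique $\pi \in S_{n,k,r}$.
\end{lemma}

\begin{proof}
Build a rearrangement $\pi$ by inserting $1,2,\dots,n$ in turn into $0^k$. The $k+i$ slots available to $i$ give $c_i$ the values $0,\dots,k+i-1$, once each, and later insertions do not change $c_i$. So every good monomial is $\xx^{c(\pi)}$ for a unique rearrangement $\pi$.

Suppose that $\pi$ is not $r$-tail positive. Then at least $m+1$ positive letters precede its last zero. Let $S = \{s_1<\dots<s_{m+1}\}$ consist of the $m+1$ smallest of them. Among the letters $1,\dots,s_j-1$, exactly $j-1$ precede the last zero, so $s_j-j$ follow it. These letters and the zero itself lie to the right of $s_j$. Thus $c_{s_j}(\pi) \geq s_j-j+1$ for all $j$. This says that $\xx(S)$ divides $\xx^{c(\pi)}$, so $\xx^{c(\pi)}$ is not good.
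\end{proof}

Lemma~\ref{codes} is the converse of \cite[Lem.~3.5]{RW}, and it is the direction that an upper bound on the dimension requires. We can now compare the two bounds.

\begin{theorem}
\label{hilbert-theorem}
Over any field $\FF$, the standard monomial basis of $R_{n,k,r}$ is $\MMM_{n,k,r}$, and
\[
\Hilb(R_{n,k,r};q) = \qbin{n+k-r}{k} \cdot [n]!_q.
\]
Moreover, let $V$ be any graded subspace with $P = V \oplus I_{n,k,r}$, and let $z_i$ be a variable of degree $d_i$. Then
\[
\mu: \FF[z_1,\dots,z_n] \otimes V \longrightarrow P, \qquad f \otimes v \longmapsto f(\theta_1,\dots,\theta_n)\, v
\]
is an isomorphism of graded vector spaces.
\end{theorem}

\begin{proof}
By Lemma~\ref{generators}, a homogeneous $f \in P$ can be written as $v+\sum_i \theta_i f_i$, where $v \in V$ and the $f_i$ are homogeneous of smaller degree. By induction on degree, $\mu$ is surjective.

Let $\BBB$ be the set of standard monomials. Lemmas~\ref{leading-terms} and~\ref{codes} give
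\begin{equation}
\label{inclusions}
\BBB \subseteq \MMM_{n,k,r} \subseteq \{\xx^{c(\pi)} : \pi \in S_{n,k,r}\}.
\end{equation}
By \eqref{insert-zeros}, the degree generating function of the last set is
\[
\qbin{m+k}{k} \cdot [n]!_q = [k+1]_q \cdots [k+m]_q \cdot [m+1]_q \cdots [n]_q = \prod_{i=1}^n [d_i]_q.
\]
The surjectivity of $\mu$ and the inclusions \eqref{inclusions} therefore give, coefficient by coefficient,
\[
\frac{1}{(1-q)^n} \ \leq\ \frac{\Hilb(R_{n,k,r};q)}{\prod_i (1-q^{d_i})} \ \leq\ \frac{\prod_i [d_i]_q}{\prod_i (1-q^{d_i})} \ =\ \frac{1}{(1-q)^n}.
\]
Both inequalities must be equalities. The first equality shows that $\mu$ is bijective. The second gives the Hilbert series and forces equality throughout \eqref{inclusions}.
\end{proof}

The other descriptions of the basis in \cite[Cor.~3.8, Prop.~3.9]{RW} follow. For $U=\{u_1<\dots<u_r\} \subseteq [n]$, the {\em staircase} of $U$ is the vector with entry $j-1$ in position $u_j$ and entry $k+i-1$ in each position $i \notin U$.

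\begin{corollary}
\label{groebner}
The polynomials of Lemma~\ref{leading-terms} form a Gr\"obner basis of $I_{n,k,r}$, which is minimal if $k>0$ and $r<n$. A monomial is standard if and only if its exponent vector is componentwise at most some staircase.
\end{corollary}

\begin{proof}
The Gr\"obner property restates $\BBB=\MMM_{n,k,r}$. The monomial $\xx(S)$ involves exactly the $m+1$ variables indexed by $S$, and its exponent of $x_s$ is at most $s$. If $k>0$ and $m>0$, it follows that none of the leading monomials divides another.

If $\pi \in S_{n,k,r}$, then $c(\pi)$ lies under the staircase of the set of its last $r$ letters. Conversely, let $c$ lie under the staircase of $U$. Then $c_i<k+i$ for all $i$. A set $S$ of size $m+1$ must meet $U$; let $s_i=u_j$ be the least common element. The numbers $s_1,\dots,s_{i-1},u_1,\dots,u_{j-1}$ are distinct and smaller than $s_i$, so $c_{s_i} \leq j-1 \leq s_i-i$. Hence $\xx(S) \nmid \xx^c$, and $\xx^c$ is good.
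\end{proof}

\begin{remark}
This is the same Gr\"obner basis as in \cite{RW}, though our proofs do not use that fact. In the variables $x_n,\dots,x_1$, the determinant $g_S$ is a flagged Schur polynomial \cite{Wachs}. Every flagged Schur polynomial is a Demazure character \cite[Thm.~23]{RS}, and a Demazure character is determined by its leading monomial.
\end{remark}

\section{Frobenius series}
\label{Frobenius}

Since the $\theta_i$ are symmetric, the isomorphism $\mu$ also determines the module structure.

\begin{theorem}
\label{frobenius-theorem}
Over $\QQ$ we have
\[
\grFrob(R_{n,k,r};q) = \qbin{n+k-r}{k} \cdot \sum_{T \in \SYT(n)} q^{\maj(T)} s_{\shape(T)}(\yy) = \sum_w q^{\inv(w)} \yy^w,
\]
where $w$ runs over the $r$-tail positive words of length $n+k$ with exactly $k$ zeros.
\end{theorem}

\begin{proof}
By Maschke's theorem, the complement $V$ in Theorem~\ref{hilbert-theorem} can be chosen $S_n$-stable. Then $V \cong R_{n,k,r}$, and $\mu$ is equivariant when $S_n$ fixes the $z_i$. Therefore
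\begin{equation}
\label{product-formula}
\grFrob(R_{n,k,r};q) = \prod_{i=1}^n (1-q^{d_i}) \cdot \grFrob(P;q).
\end{equation}
The case $r=n$ is the same formula for $R_n$, with $d_i=i$. Comparing the two gives
\[
\grFrob(R_{n,k,r};q) = \prod_{i=1}^m \frac{1-q^{k+i}}{1-q^i} \cdot \grFrob(R_n;q),
\]
which is \eqref{intro-frobenius}. Now apply \eqref{classical} and \eqref{insert-zeros}.
\end{proof}

At $q=1$ we obtain $\binom{m+k}{k}$ copies of the regular representation. The action of $S_n$ on the positive letters of words in $S_{n,k,r}$ is free, with the same number of orbits. Hence $R_{n,k,r} \cong \QQ[S_{n,k,r}]$ as ungraded modules.

\begin{remark}
\label{shortcut}
A reader who wants only \eqref{intro-hilbert} and \eqref{intro-frobenius} can skip Steps 2 and 3 by quoting a textbook fact \cite[\S 3]{Stanley}. If $n$ homogeneous polynomials of positive degree generate an ideal of finite codimension in $P$, then they form a regular sequence and the associated map $\mu$ is bijective. This applies by Lemma~\ref{generators}, because $I_{n,k,r}$ contains $x_n^{k+n}$ by \eqref{drop-variables}, and so contains every $x_i^{k+n}$ by symmetry.
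\end{remark}

This completes the proof of the main results. We return to an arbitrary field and derive \cite[Thms.~4.3 and~4.4]{RW}. Let $\Lambda := \FF[e_1,\dots,e_n]$, and let $J_{m,k}$ be the ideal of $\Lambda$ generated by the $e_d$ with $d>m$ and the $h_d$ with $d>k$. Put $A_{m,k} := \Lambda/J_{m,k}$. By Lemma~\ref{generators}, $J_{m,k}P = I_{n,k,r}$.

\begin{lemma}
\label{tensor}
If $V$ is a graded complement of $I_n$ in $P$, then multiplication induces an isomorphism $A_{m,k} \otimes V \to R_{n,k,r}$. In particular, $\Hilb(A_{m,k};q) = \qbin{m+k}{k}$.
\end{lemma}

\begin{proof}
The case $r=n$ of Theorem~\ref{hilbert-theorem} says that multiplication $\Lambda \otimes V \to P$ is bijective. It carries $J_{m,k} \otimes V$ onto $J_{m,k}P = I_{n,k,r}$. For the last claim, divide the Hilbert series of $R_{n,k,r}$ by that of $V \cong R_n$.
\end{proof}

Write $\lambda \subseteq m \times k$ if the partition $\lambda$ has at most $k$ parts, each at most $m$, and put $e_\lambda := \prod_i e_{\lambda_i}$. The induction in the next proof is adapted from \cite[Lem.~4.1]{RW}.

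\begin{theorem}
\label{basis-theorem}
If $\CCC \subseteq P$ descends to a basis of $R_n$, then the products $e_\lambda b$ with $\lambda \subseteq m \times k$ and $b \in \CCC$ descend to a basis of $R_{n,k,r}$.
\end{theorem}

\begin{proof}
We first show that these $e_\lambda$ span $A_{m,k}$. If $m=0$ or $k=0$, then $A_{m,k}=\FF$ by Lemma~\ref{tensor}. Otherwise, \eqref{recurrence} with $s=1$ and $d=m+k$ shows that $e_mh_k \in J_{m,k}$. So multiplication by $e_m$ defines a map $A_{m,k-1} \to A_{m,k}$, and its cokernel is $A_{m-1,k}$. The claim follows by induction on $m+k$.

Write $A=A_{m,k}$ and $R=R_{n,k,r}$, and let $A_+$ be the positive degree part of $A$. Since $R/A_+R=R_n$, we have $R = A\,\CCC + A_+R$. Iterating gives $R=A\,\CCC$, because $A_+$ is nilpotent. The products $e_\lambda b$ therefore span $R$, and there are $\binom{m+k}{k} n! = \dim R$ of them.
\end{proof}

\begin{theorem}
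\label{hecke-theorem}
As graded $H_n(0)$-modules,
\[
R_{n,k,r} \cong \bigoplus_{\lambda \subseteq m \times k} R_n(-|\lambda|),
\]
where $(-j)$ raises degrees by $j$. In particular, $R_{n,k,r}$ is projective.
\end{theorem}

\begin{proof}
Each graded piece of the projective module $R_n$ is projective, so $P \to R_n$ splits in each degree. Thus $V$ in Lemma~\ref{tensor} can be chosen $H_n(0)$-stable. The action of $H_n(0)$ is $\Lambda$-linear, so $R_{n,k,r} \cong A_{m,k} \otimes R_n$ with $H_n(0)$ acting on the second factor. Finally, $\Hilb(A_{m,k};q) = \sum_{\lambda \subseteq m \times k} q^{|\lambda|}$.
\end{proof}

Consequently, each graded 0-Hecke characteristic in \cite[Cor.~4.5]{RW} is $\qbin{m+k}{k}$ times the corresponding characteristic of $R_n$.

\section{Open problems}
\label{Open}

\subsection{Power sums}
Let $\FF=\QQ$ and $p_d := x_1^d+\dots+x_n^d$. Rhoades and Wilson also consider
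\[
R'_{n,k,r} := P/\langle p_{k+1},\dots,p_{k+n},\ e_{m+1},\dots,e_n \rangle,
\]
and they conjecture the following statement \cite[Conj.~5.1]{RW}. It yields to the argument of Remark~\ref{shortcut}. The complete intersection property used in the proof is known for $r=0$ \cite[Lem.~7.2]{HW}; see \cite{HIW} for mixed ideals of this kind.

\begin{proposition}
The graded $S_n$-modules $R'_{n,k,r}$ and $R_{n,k,r}$ are isomorphic.
\end{proposition}

\begin{proof}
For $d>m$, Newton's identities give $\sum_{i=0}^m (-1)^i e_i p_{d-i} \in \langle e_{m+1},\dots,e_n \rangle$. As in Lemma~\ref{generators}, the ideal defining $R'_{n,k,r}$ is therefore generated by $p_{k+1},\dots,p_{k+m},e_{m+1},\dots,e_n$, and it contains every $p_d$ with $d>k$.

Take a common zero of this ideal in $\CC^n$. Suppose that its nonzero coordinates take the distinct values $b_1,\dots,b_\ell$, with multiplicities $\nu_1,\dots,\nu_\ell > 0$. Then $\sum_j \nu_j b_j^d=0$ for $d=k+1,\dots,k+\ell$. This Vandermonde system is nonsingular, so $\ell=0$. By the Nullstellensatz, the ideal has finite codimension.

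Its $n$ generators are symmetric of degrees $d_1,\dots,d_n$. By the fact quoted in Remark~\ref{shortcut}, the derivation of \eqref{product-formula} applies to $R'_{n,k,r}$ as well. The two modules thus have the same graded Frobenius image.
\end{proof}

We do not address the conjecture on delta operators in two sets of variables \cite[Conj.~5.2]{RW}.

\subsection{Other determinants}
The proof of Lemma~\ref{leading-terms} places $g_S$ in $\langle e_{m+1},\dots,e_n \rangle$, so it also supplies the skip monomials for the ideals of \cite{HRS}. For Griffin's common generalization of those ideals and the Tanisaki ideals, Yu \cite{Yu} constructs a Gr\"obner basis recursively.

\begin{question}
Do Griffin's ideals have Gr\"obner bases made of explicit determinants, whose membership in the ideal can be checked by row operations?
\end{question}

\end{document}
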